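\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\wapq}{\mathcal W_a^{(p,q)}}
\newcommand{\zapq}{\mathcal Z_a^{(p,q)}}

\begin{document}

\title[A short proof of occupation time identities]{A short proof of the occupation time identities for spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Loeffen, Renaud and Zhou for the time that a spectrally negative L\'evy process spends in an interval before leaving a larger one. The proof starts from the Laplace transform that defines the scale functions and uses no fluctuation identity. Its main step is a Dynkin formula that only has to be checked on exponential functions. Both formulas, for all types of paths, then follow by optional stopping.
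\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the pair
\[
\left(\tau,\ \int_0^{\tau}\ind_{(a,b)}(X_s)\dd s\right),
\qquad \tau=\tau_0^-\wedge\tau_c^+,
\]
where $X$ is a spectrally negative L\'evy process, $0\le a\le b\le c$ and
\[
\tau_y^-=\inf\{t>0\colon X_t<y\},\qquad \tau_y^+=\inf\{t>0\colon X_t>y\}.
\]
Loeffen, Renaud and Zhou \cite{LRZ} computed its Laplace transform on each of the two exit events. They used the law of the overshoot to treat paths of bounded variation, and reached the general case by approximating the process. Li and Zhou \cite{LZ} then approached such problems through Poisson observations. Li and Palmowski \cite{LP} extended that method to arbitrary killing rates, and theirs is the simplest earlier proof known to us. More general functionals are treated by Contreras and Rivero \cite{CR}, using excursions, and by Noba and P\'erez \cite{NP}, using local times. All of these works build on the fluctuation theory of $X$. We show that the definition of the scale functions is enough.

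\bigskip

We first fix the notation. Throughout, $X$ is a L\'evy process that has no positive jumps and is not the negative of a subordinator. Its law when started at $x$ is $\p_x$, and $(\mathcal F_t)_{t\ge0}$ is its augmented natural filtration. The Laplace exponent $\psi$ is given by
\begin{equation}\label{psi}
\e_x\left[\ee^{\lambda X_t}\right]=\ee^{\lambda x+t\psi(\lambda)},\qquad \lambda,t\ge0,
\end{equation}
and tends to infinity with $\lambda$. We write
\[
\lap[f](\lambda)=\int_0^\infty \ee^{-\lambda y}f(y)\dd y,
\qquad
(f*g)(x)=\int_{\reals}f(x-y)g(y)\dd y .
\]
For $r\ge0$, the scale function $W^{(r)}$ vanishes on $(-\infty,0)$, is nonnegative, continuous and strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{scale}
\lap[W^{(r)}](\lambda)=\frac1{\psi(\lambda)-r}\qquad\text{for all large $\lambda$}.
\end{equation}
The existence of such a function \cite[Theorem 8.1]{K} is needed to state the theorems, and it is the only fact about scale functions that we quote. As usual, $W=W^{(0)}$ and $Z^{(r)}(x)=1+r\int_0^xW^{(r)}(y)\dd y$ for $x\in\reals$.

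\subsection{Main results}

Fix $p,q\ge0$ and $0\le a\le b$. As in \cite{LRZ}, put for $x\in\reals$
\begin{equation}\label{defv}
\begin{split}
\wapq(x)&=W^{(p)}(x)+q\int_a^xW^{(p+q)}(x-y)W^{(p)}(y)\dd y,\\
\zapq(x)&=Z^{(p)}(x)+q\int_a^xW^{(p+q)}(x-y)Z^{(p)}(y)\dd y,
\end{split}
\end{equation}
and abbreviate
\begin{equation}\label{defh}
\begin{split}
F(x)&=\wapq(x)-q\int_b^xW^{(p)}(x-z)\wapq(z)\dd z,\\
G(x)&=\zapq(x)-q\int_b^xW^{(p)}(x-z)\zapq(z)\dd z.
\end{split}
\end{equation}
Each of these integrals is zero when $x$ does not exceed its lower limit. The following are Theorems 1 and 2 of \cite{LRZ}.

\begin{theorem}\label{T:below}
If $c\ge b$ and $x\in[0,c]$, then
\[
\e_x\left[\ee^{-p\tau_0^--q\int_0^{\tau_0^-}\ind_{(a,b)}(X_s)\dd s};\ \tau_0^-<\tau_c^+\right]
=G(x)-\frac{G(c)}{F(c)}F(x).
\]
\end{theorem}

\begin{theorem}\label{T:above}
If $c\ge b$ and $x\in[0,c]$, then
\[
\e_x\left[\ee^{-p\tau_c^+-q\int_0^{\tau_c^+}\ind_{(a,b)}(X_s)\dd s};\ \tau_c^+<\tau_0^-\right]
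=\frac{F(x)}{F(c)}.
\]
\end{theorem}

For $c=0$ the quotients make sense only if $W(0)>0$. That degenerate case is settled in Remark \ref{R:zero}, and elsewhere we take $c>0$.

Our argument shares one ingredient with \cite{LP}, namely the integral equations \eqref{volterra} for $F$ and $G$; a variant of them already appears in \cite{LRZ}. Li and Palmowski derive such equations for the unknown expectations. They do so by means of an auxiliary Poisson process, the classical exit identities and the formula for the resolvent of $X$ killed on leaving $[0,c]$. They also prove a lemma on existence, uniqueness and change of kernel for these equations, and use it to identify the solutions with $F$ and $G$. We need none of these steps, because Lemma \ref{L:main} turns the equations directly into martingales. The classical exit identities are not assumed either: they come out as the case $q=0$.

\bigskip

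Section \ref{S:lemma} contains the main lemma and Section \ref{S:proof} the proof of both theorems. Section \ref{S:appl}, which the proof does not use, records two other known results that the same argument gives.

\section{Main lemma}\label{S:lemma}

We use the uniqueness theorem for moment generating functions: two positive measures on $\reals$ are equal if they give the same finite integral to $\ee^{\lambda y}$ for every $\lambda$ in a nonempty open interval.

\begin{lemma}\label{L:main}
Let $g$ be a bounded Borel function with bounded support. Then
\[
(W*g)(X_t)-\int_0^tg(X_s)\dd s,\qquad t\ge0,
\]
is a right-continuous $\p_x$-martingale for every $x\in\reals$.
\end{lemma}

\begin{proof}
Fix $x$ and $t$. We claim that, for every Borel $g\ge0$,
\begin{equation}\label{dynkin}
\e_x\left[(W*g)(X_t)\right]=(W*g)(x)+\int_0^t\e_x\left[g(X_s)\right]\dd s .
\end{equation}
By Tonelli's theorem, each side is the integral of $g$ against a positive measure. So it suffices to take $g(y)=\ee^{\lambda y}$ with $\lambda$ large. Then $W*g=g/\psi(\lambda)$ by \eqref{scale}, and by \eqref{psi} the claim reads
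\[
\frac{\ee^{\lambda x+t\psi(\lambda)}}{\psi(\lambda)}
=\frac{\ee^{\lambda x}}{\psi(\lambda)}+\int_0^t\ee^{\lambda x+s\psi(\lambda)}\dd s,
\]
which is true.

For $g$ as in the lemma, \eqref{dynkin} holds with finite terms for $g^+$ and $g^-$, and hence for $g$. The Markov property now gives the martingale property. The paths are right-continuous because $W*g$ is continuous.
\end{proof}

From now on $x\in[0,c]$. Since $X$ is not constant, it leaves every bounded interval almost surely. Since it is right-continuous and has no positive jumps, $X_s\le c$ for $s\le\tau_c^+$, and we have $X_{\tau_c^+}=c$ and $X_{\tau_y^-}\le y$ whenever these times are finite. In particular, almost surely exactly one of the events
\[
U=\{\tau_c^+<\tau_0^-\},\qquad D=\{\tau_0^-<\tau_c^+\}
\]
occurs. To handle $W$ itself, we let $g$ concentrate at $0$ from the left.

\begin{lemma}\label{L:W}
Under $\p_x$, the process $W(X_{t\wedge\tau})$ is a martingale, and $W(X_\tau)=0$ almost surely on $D$.
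\end{lemma}

\begin{proof}
For $0<\eps\le1$ take $g=\eps^{-1}\ind_{(-\eps,0)}$ in Lemma \ref{L:main}, and put
\[
W_\eps(z)=(W*g)(z)=\frac1\eps\int_z^{z+\eps}W(y)\dd y.
\]
As $\eps\downarrow0$, $W_\eps\to W$ pointwise and boundedly on $(-\infty,c]$. Since $g(X_s)=0$ for $s<\tau$, the process $W_\eps(X_{t\wedge\tau})$ is a martingale, and so is its limit $W(X_{t\wedge\tau})$. Letting $t\to\infty$,
\begin{equation}\label{Wmean}
W(x)=W(c)\p_x(U)+\e_x\left[W(X_\tau);D\right].
\end{equation}
Next, $W_\eps(X_t)$ is a submartingale because $g\ge0$, and $W_\eps$ vanishes on $(-\infty,-\eps]$. Stopping at $\tau_{-\eps}^-\wedge\tau_c^+$ gives
\[
W_\eps(x)\le W_\eps(c)\,\p_x(\tau_c^+<\tau_{-\eps}^-).
\]
As $\eps\downarrow0$ we have $\tau_{-\eps}^-\downarrow\tau_0^-$, so $W(x)\le W(c)\p_x(U)$. The last term of \eqref{Wmean} is therefore zero.
\end{proof}

\begin{remark}
Lemma \ref{L:main} is Dynkin's formula for $W*g$. It expresses the familiar idea that $W$ is a fundamental solution for the generator of $X$. Proving it as an identity between measures means that the generator is never applied, so the smoothness of $W$ plays no role. The statement of Lemma \ref{L:W} is classical and is usually deduced from the two-sided exit identity; see \cite{AKP}. Martingale methods were applied to the classical exit problems by Kyprianou and Palmowski \cite{KP}. Loeffen \cite{L} applied them to the overshoot identity of \cite{LRZ}, using the Meyer--It\^o formula and the killed resolvent. Smoothing $W$ from one side also occurs in the appendix of \cite{L}.
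\end{remark}

\section{Proof of Theorems \ref{T:below} and \ref{T:above}}\label{S:proof}

Put
\[
\omega=p\ind_{[0,\infty)}+q\ind_{(a,b)},\qquad A_t=\int_0^{t\wedge\tau}\omega(X_s)\dd s .
\]
The two quantities to be computed are $\e_x[\ee^{-A_\tau};D]$ and $\e_x[\ee^{-A_\tau};U]$.

\subsection*{Step 1}
We check that, on $\reals$,
\begin{equation}\label{volterra}
F=W+W*(\omega F),\qquad G=1+W*(\omega G).
\end{equation}
Let $(h_0,u,v,h)$ stand for either $(W,W^{(p)},\wapq,F)$ or $(1,Z^{(p)},\zapq,G)$. On $(-\infty,0)$ these four functions coincide and there is nothing to prove. On $[0,\infty)$ they are continuous, and their Laplace transforms converge absolutely for large $\lambda$. By \eqref{scale}, \eqref{defv} and \eqref{defh},
\begin{align*}
(\psi-p)\,\lap[u]&=\psi\,\lap[h_0],\\
(\psi-p-q)\,\lap[v-u]&=q\,\lap[u\ind_{(a,\infty)}],\\
(\psi-p)\,\lap[h-v]&=-q\,\lap[v\ind_{(b,\infty)}].
\end{align*}
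Add the three lines. Since $u=v$ on $[0,a]$ and $v=h$ on $[0,b]$,
\[
(\psi-p)\lap[h]-\psi\lap[h_0]
=q\,\lap\left[v-u\ind_{[0,a]}-v\ind_{(b,\infty)}\right]
=q\,\lap[h\ind_{(a,b)}].
\]
Thus $\lap[h]=\lap[h_0]+\lap[W]\lap[\omega h]$, and \eqref{volterra} follows by inversion.

\subsection*{Step 2}
We show that, for $h=F$ and for $h=G$,
\begin{equation}\label{FK}
h(x)=\e_x\left[\ee^{-A_\tau}h(X_\tau)\right].
\end{equation}
By \eqref{volterra}, $h=h_0+W*g$ on $(-\infty,c]$, where $g=\omega h\ind_{[0,c]}$. So $h$ is bounded there, and Lemmas \ref{L:main} and \ref{L:W} show that
\[
M_t=h(X_{t\wedge\tau})-I_t,\qquad\text{where } I_t=\int_0^th(X_{s\wedge\tau})\dd A_s,
\]
is a martingale. It is bounded on bounded time intervals. What remains is the usual Feynman--Kac computation. The paths of $A$ and $I$ are absolutely continuous, and the ordinary product rule gives $\mathrm d(\ee^{-A_s}I_s)=M_s\ee^{-A_s}\dd A_s$. Hence
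\begin{align*}
\ee^{-A_t}h(X_{t\wedge\tau})
&=\ee^{-A_t}M_t+\int_0^tM_s\ee^{-A_s}\dd A_s\\
&=M_t-\int_0^t(M_t-M_s)\,\ee^{-A_s}\omega(X_s)\ind_{\{s<\tau\}}\dd s .
\end{align*}
The last integral has mean zero, because the factor multiplying $M_t-M_s$ is bounded and $\mathcal F_s$-measurable. So the left side has mean $M_0=h(x)$, and bounded convergence as $t\to\infty$ gives \eqref{FK}.

\subsection*{Step 3}
On $U$ we have $X_\tau=c$. On $D$ we have $X_\tau\le0$, where the convolutions in \eqref{volterra} vanish. There $G(X_\tau)=1$ and, by Lemma \ref{L:W}, $F(X_\tau)=W(X_\tau)=0$. So \eqref{FK} says that, for all $x\in[0,c]$,
\begin{align*}
F(x)&=F(c)\,\e_x\left[\ee^{-A_\tau};U\right],\\
G(x)&=G(c)\,\e_x\left[\ee^{-A_\tau};U\right]+\e_x\left[\ee^{-A_\tau};D\right].
\end{align*}
If $F(c)$ were zero, then $F$ would vanish on $[0,c]$, and by \eqref{volterra} so would $W$, which is false. The first line is therefore Theorem \ref{T:above}, and substituting it into the second gives Theorem \ref{T:below}. \qed

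\begin{remark}\label{R:zero}
Let $c=0$, so that $a=b=x=0$. By \eqref{volterra}, $F(0)=W^{(p)}(0)=W(0)$ for every $p$. Assume that this number is positive, so that the theorems have a meaning. They then assert that $\tau_0^+=0<\tau_0^-$, $\p_0$-almost surely. This holds because Theorem \ref{T:above}, with $p=1$, $q=0$ and upper level $\delta>0$, gives
\[
\e_0\left[\ee^{-\tau_0^+};\tau_0^+<\tau_0^-\right]
\ge\e_0\left[\ee^{-\tau_\delta^+};\tau_\delta^+<\tau_0^-\right]
=\frac{W^{(1)}(0)}{W^{(1)}(\delta)},
\]
and the right side tends to $1$ as $\delta\downarrow0$.
\end{remark}

\section{Applications}\label{S:appl}

\subsection{The potential measure of the killed process}
Let $g$ be a bounded Borel function vanishing outside $[0,c]$, so that $W*g=0$ on $(-\infty,0]$. Stop the martingale of Lemma \ref{L:main} at $\tau$, treating $g^+$ and $g^-$ separately. Since $\p_x(U)=W(x)/W(c)$, we obtain
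\[
\e_x\left[\int_0^\tau g(X_s)\dd s\right]
=\int_0^c\left(\frac{W(x)}{W(c)}W(c-y)-W(x-y)\right)g(y)\dd y .
\]
This is the undiscounted case of the resolvent formula \cite[Theorem 8.7]{K} that the earlier proofs take as an input.

\subsection{General killing rates}
Let $\omega\ge0$ be any locally bounded Borel function vanishing on $(-\infty,0)$, and put $Kf=W*(\omega f)$. On $[0,c]$ we have $|K^nf|\le (C^n/n!)\sup_{[0,c]}|f|$, where $C=cW(c)\sup_{[0,c]}\omega$. Hence the series $F=\sum_{n\ge0}K^nW$ and $G=\sum_{n\ge0}K^n1$ define locally bounded solutions of \eqref{volterra}. Steps 2 and 3 use nothing else about $\omega$, $F$ and $G$. They therefore also prove the exit identities of Li and Palmowski \cite[Theorem 2.1]{LP} for the process killed at rate $\omega(X_t)$.

\begin{thebibliography}{9}

\bibitem{AKP}
F. Avram, A. E. Kyprianou and M. R. Pistorius,
\emph{Exit problems for spectrally negative L\'evy processes and applications to (Canadized) Russian options},
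Ann. Appl. Probab. \textbf{14} (2004), 215--238.

\bibitem{CR}
J. Contreras and V. Rivero,
\emph{Generalized scale functions for spectrally negative L\'evy processes},
arXiv:2209.15576.

\bibitem{K}
A. E. Kyprianou,
\emph{Introductory lectures on fluctuations of L\'evy processes with applications},
Universitext, Springer, Berlin, 2006.

\bibitem{KP}
A. E. Kyprianou and Z. Palmowski,
\emph{A martingale review of some fluctuation theory for spectrally negative L\'evy processes},
S\'eminaire de Probabilit\'es XXXVIII, Lecture Notes in Math. \textbf{1857}, Springer, Berlin, 2005, 16--29.

\bibitem{LP}
B. Li and Z. Palmowski,
\emph{Fluctuations of Omega-killed spectrally negative L\'evy processes},
Stochastic Process. Appl. \textbf{128} (2018), 3273--3299; arXiv:1603.07967.

\bibitem{LZ}
Y. Li and X. Zhou,
\emph{On pre-exit joint occupation times for spectrally negative L\'evy processes},
Statist. Probab. Lett. \textbf{94} (2014), 48--55.

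\bibitem{L}
R. L. Loeffen,
\emph{On obtaining simple identities for overshoots of spectrally negative L\'evy processes},
arXiv:1410.5341.

\bibitem{LRZ}
R. L. Loeffen, J.-F. Renaud and X. Zhou,
\emph{Occupation times of intervals until first passage times for spectrally negative L\'evy processes},
Stochastic Process. Appl. \textbf{124} (2014), 1408--1435; arXiv:1207.1592.

\bibitem{NP}
K. Noba and J.-L. P\'erez,
\emph{Fluctuation theory for spectrally negative L\'evy processes killed by additive functionals},
arXiv:2604.19924.

\end{thebibliography}

\end{document}
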